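# A short proof that unsplittable flow on a path has a constant-factor approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonsma, Schulz and Wiese proved that unsplittable flow on a path has a polynomial-time $(7+\varepsilon)$-approximation algorithm. We give a short, self-contained proof, which also yields the better known ratio $2+\varepsilon$. The main idea is to relax feasibility for large tasks, asking only that every $M$ of the chosen tasks fit together, where $M$ is a constant. A single recurrence solves this relaxation exactly. Deleting a small fraction of the profit then makes its solution feasible.

## 1. Introduction

An instance of *unsplittable flow on a path* (UFPP) consists of a path with edges $1,\dots,m$ and a set of tasks $1,\dots,n$. Edge $e$ has a positive integer capacity $u_e$. Task $i$ has a positive integer demand $d_i$ and a nonnegative integer profit $w_i$, and it *uses* a nonempty interval of edges. A set of tasks is *feasible* if, for every edge $e$, its members that use $e$ have total demand at most $u_e$. The goal is to find a feasible set of maximum profit, denoted OPT. We do not make the no-bottleneck assumption or bound the sizes of the numbers.

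**Theorem.** *For every fixed integer $k\ge4$, UFPP has a deterministic polynomial-time approximation algorithm with ratio*
$$\frac{k}{k-3}+\frac{k}{k-2}.$$

For $k=4$ the ratio is $6$, which proves the main theorem of Bonsma, Schulz and Wiese [5, Theorem 5.1]. As $k$ grows, the ratio tends to $2$.

### Previous results

Bansal et al. [3] gave an $O(\log n)$-approximation. The first constant ratio, $7+\varepsilon$, is due to [5]. That proof treats three kinds of tasks.

- Tiny tasks are handled by a rounding theorem of Chekuri, Mydlarz and Shepherd [8], inside a shifting framework that reserves capacity between different capacity ranges.
- Medium tasks need the same framework, a dynamic program and a partition lemma.
- Large tasks are drawn as rectangles. They need a colouring theorem and a second dynamic program over "corners" of the plane.

Anagnostopoulos, Grandoni, Leonardi and Wiese [1] built on this approach to obtain linear programs with constant integrality gap. In [2] they reached the ratio $2+\varepsilon$. That proof keeps the framework of [5] for small tasks. For large tasks it uses auxiliary "maze tasks", a chain of geometric reductions to a flow problem on a tree, and a dynamic program that traverses the maze.

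More elaborate arguments gave the ratios $5/3+\varepsilon$ [12] and $1.269$ [9]. The best known result is the polynomial-time approximation scheme of Grandoni, Mömke and Wiese [10].

### What is new

The contribution is the proof, not the ratio. Its new ingredients are the relaxation for large tasks, its exact solution (Proposition B), and the inequality that makes the solution easy to repair (Lemma 1). The proof needs no shifting, medium tasks, rectangles, colourings or mazes. Propositions B and C also reprove the approximation scheme for large tasks that is the main theorem of [2].

Several ideas are borrowed, although everything we need from them is proved below.

- Proposition A is essentially known [2]. We prove it directly by the grouping technique of Kolliopoulos and Stein [13]. See [8] for refinements, and [6, 7] for related analyses without the no-bottleneck assumption.
- Deleting a cheap set of tasks to make room for those that a dynamic program ignores is an idea from [2]; see also [11].
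- The observation about nearest low edges in Lemma 1 is from [5].
- Lemma 2 is a special case of the integrality-gap bound for priority line cover of Chakrabarty, Grant and Könemann [6]. We give a local-ratio proof in the style of [4].

We use only two textbook facts without proof [14]. First, an optimal vertex of a feasible linear program over a polytope can be found in polynomial time. Second, if the ones in each column of a $0/1$ matrix $Q$ are consecutive, then $Q$ is totally unimodular. Hence $\{y: 0\le y\le 1,\ Qy\le r\}$ has integral vertices whenever $r$ is integral.

## 2. The algorithm

Number the tasks so that $d_1\ge d_2\ge\dots\ge d_n$. For a set $S$ of tasks, let $S_e$ be the set of its members that use $e$. Write $d(S)=\sum_{i\in S}d_i$, and similarly for other vectors. Let $\operatorname{top}_r(S,e)$ consist of the $r$ lowest-numbered tasks of $S_e$, or of all of $S_e$ if $|S_e|<r$.

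For each task $i$, fix a *bottleneck* $e(i)$, an edge of least capacity among those it uses, and put $b_i=u_{e(i)}$. Call $i$ *small* if $d_i\le b_i/k^2$, and *large* otherwise. Let $L$ be the set of large tasks. Let $\mathrm{OPT}_{\rm small}$ and $\mathrm{OPT}_{\rm large}$ be the optima for the two kinds of tasks taken separately. Set
$$c=4k^2,\qquad s=\lceil\log_2(2c)\rceil,\qquad M=k+sc .$$

**Definition.** A set $S$ is *$M$-feasible* if every subset of at most $M$ of its tasks is feasible. Equivalently, $d(\operatorname{top}_M(S,e))\le u_e$ for every edge $e$.

**Proposition A.** *A feasible set of profit at least $(1-3/k)\,\mathrm{OPT}_{\rm small}$ can be found in polynomial time.*

**Proposition B.** *An $M$-feasible subset of $L$ of maximum profit can be found in polynomial time.*

**Proposition C.** *Given an $M$-feasible set $S\subseteq L$, a feasible subset of profit at least $(1-2/k)\,w(S)$ can be found in polynomial time.*

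**Proof of the Theorem.** Every feasible set is $M$-feasible. So Propositions B and C give a feasible set of profit at least $(1-2/k)\,\mathrm{OPT}_{\rm large}$. Return the better of this set and the set from Proposition A. Its profit $W$ satisfies
$$\mathrm{OPT}\le \mathrm{OPT}_{\rm small}+\mathrm{OPT}_{\rm large}\le\Big(\frac{k}{k-3}+\frac{k}{k-2}\Big)W. \qquad\square$$

## 3. Small tasks: proof of Proposition A

In this section all tasks are small. Put $\eta=1/k$, $q=1+\eta$ and $\lambda=1-3\eta$. Compute an optimal solution $x$ of
$$\max\Big\{\sum_i w_ix_i \;:\; \sum_{i\text{ uses }e}d_ix_i\le u_e\ \text{ for all }e,\quad 0\le x\le1\Big\}.$$
Its value is at least $\mathrm{OPT}_{\rm small}$.

Group the tasks into classes $C^t=\{i: q^t\le d_i<q^{t+1}\}$ for integers $t\ge0$. For each nonempty class, consider the polytope
$$\big\{y\in[0,1]^{C^t}\;:\; y(C^t_e)\le\lceil\lambda\, x(C^t_e)\rceil\ \text{ for all }e\big\}.$$
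It contains the restriction of $\lambda x$ to $C^t$. Its vertices are integral because each task uses consecutive edges. A vertex of maximum profit is therefore the indicator vector of a set $X^t\subseteq C^t$ with $w(X^t)\ge\lambda\sum_{i\in C^t}w_ix_i$. The union $X$ of these sets has profit at least $\lambda\,\mathrm{OPT}_{\rm small}$.

To see that $X$ is feasible, fix an edge $e$ and let $t$ range over the classes with $C^t_e\neq\emptyset$. A small task that uses $e$ has demand at most $\eta^2u_e$, so each such $t$ has $q^t\le\eta^2u_e$. Summing a geometric series gives $\sum_t q^t\le \eta^2u_e/(1-1/q)=q\eta u_e$. The constraint on $x$ at $e$ gives $\sum_t q^t x(C^t_e)\le u_e$. Hence
$$d(X_e)\le\sum_t q^{t+1}\big(\lambda\, x(C^t_e)+1\big)\le q(\lambda+q\eta)\,u_e=(1+\eta)(1-\eta)^2u_e\le u_e. \qquad\square$$

## 4. Solving the relaxation: proof of Proposition B

We describe a set by listing its top $M$ tasks on every edge, and then optimize over these descriptions.

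### Labels

Add two dummy edges, $0$ and $m+1$, of capacity $1$ and used by no task. A *label* $\alpha$ consists of an edge $e_\alpha$ and a set $A_\alpha\subseteq L_{e_\alpha}$ with $|A_\alpha|\le M$ and $d(A_\alpha)\le u_{e_\alpha}$. Its *threshold* and *view* are
$$h_\alpha=\begin{cases}\max A_\alpha&\text{if }|A_\alpha|=M,\\ n&\text{otherwise,}\end{cases}\qquad\qquad V_\alpha=\{i\in L_{e_\alpha}: i\le h_\alpha\}.$$
Here $\max A_\alpha$ is the largest task number in $A_\alpha$. The view contains $A_\alpha$ and consists of the tasks whose presence or absence the label decides. Precisely, for every $S\subseteq L$,
$$\operatorname{top}_M(S,e_\alpha)=A_\alpha\iff S\cap V_\alpha=A_\alpha. \tag{1}$$

The *value* of $\alpha$ is $v(\alpha)=w(\{i\in A_\alpha: e(i)=e_\alpha\})$. Two labels $\alpha,\beta$ *agree* if $A_\alpha$ and $A_\beta$ contain the same members of $V_\alpha\cap V_\beta$. A *labelling* is a family of pairwise agreeing labels, one at each of the edges $0,\dots,m+1$. It *describes* a set $S\subseteq L$ if all its labels satisfy the equivalent conditions in (1).

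* *Every $M$-feasible set $S\subseteq L$ is described by a labelling.* Take the labels $(e,\operatorname{top}_M(S,e))$. By (1), each coincides with $S$ on its view, so they agree.

* *Every labelling describes an $M$-feasible set.* Let $S$ be the union of its sets $A_\alpha$. If $i\in S\cap V_\alpha$, then $i\in A_\beta\subseteq V_\beta$ for some label $\beta$ of the labelling, and agreement gives $i\in A_\alpha$. Thus $S\cap V_\alpha=A_\alpha$. By (1) and the definition of a label, $S$ is $M$-feasible.

* *A labelling that describes $S$ has total value $w(S)$.* It suffices to check that each $i\in S$ lies in $\operatorname{top}_M(S,e(i))$. Otherwise the label at $e(i)$ would contain $M\ge k^2$ tasks, each of demand at least $d_i>b_i/k^2$. Together they would exceed the capacity $b_i$.

It remains to find a labelling of maximum total value.

### The recurrence

Let $\alpha,\beta$ be agreeing labels with $e_\alpha<e_\beta$. A *filling* of $(\alpha,\beta)$ is a choice of one label at each edge strictly between $e_\alpha$ and $e_\beta$ such that

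- each chosen label has threshold at most $\min(h_\alpha,h_\beta)$, and
- the chosen labels agree with each other and with $\alpha$ and $\beta$.

Let $F(\alpha,\beta)$ be the largest total value of a filling, or $-\infty$ if there is none. If $e_\beta=e_\alpha+1$, then $F(\alpha,\beta)=0$. Otherwise we claim that
$$F(\alpha,\beta)=\max_\gamma\ \big[F(\alpha,\gamma)+v(\gamma)+F(\gamma,\beta)\big], \tag{2}$$
where $\gamma$ ranges over the labels that agree with $\alpha$ and $\beta$ and satisfy $e_\alpha<e_\gamma<e_\beta$ and $h_\gamma\le\min(h_\alpha,h_\beta)$. An empty maximum is $-\infty$.

For "$\le$", take an optimal filling and let $\gamma$ be a label in it with the largest threshold. The labels to its left fill $(\alpha,\gamma)$, and those to its right fill $(\gamma,\beta)$.

For "$\ge$", take any $\gamma$ as above and join it with fillings of $(\alpha,\gamma)$ and $(\gamma,\beta)$. All the joined labels have threshold at most $h_\gamma\le\min(h_\alpha,h_\beta)$. We need only check that each label $\sigma$ to the left of $\gamma$ agrees with each label $\tau$ to its right, allowing $\sigma=\alpha$ and $\tau=\beta$.

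The pair $(\alpha,\beta)$ agrees by assumption. For any other pair, $\min(h_\sigma,h_\tau)\le h_\gamma$. A task $i\in V_\sigma\cap V_\tau$ then satisfies $i\le h_\gamma$, and it uses $e_\gamma$ because it uses edges on both sides of it. Thus $i\in V_\gamma$. Since $\gamma$ agrees with both $\sigma$ and $\tau$,
$$i\in A_\sigma\iff i\in A_\gamma\iff i\in A_\tau .$$
This proves (2).

Each dummy edge has a unique label, with threshold $n$, empty view and value $0$. Labellings therefore correspond exactly to fillings of this pair of labels. There are $N\le(m+2)(n+1)^M$ labels. Evaluating (2) in order of increasing $e_\beta-e_\alpha$ examines at most $N^3$ triples, and tracing back the maximizers gives an optimal labelling. $\square$

## 5. Restoring feasibility: proof of Proposition C

Let $S\subseteq L$ be $M$-feasible. We first show that, on any edge, deleting one of the top $k$ tasks makes room for all the tasks outside the top $M$.

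**Lemma 1.** *Fix an edge $e$. Let $a_1\ge a_2\ge\cdots$ be the demands of the tasks in $S_e$, followed by zeros. Then $\sum_{j>M}a_j\le a_k$.*

*Proof.* We claim that $a_{j+c}\le a_j/2$ for all $j$. We may assume $a_{j+c}>0$. Let $G$ consist of the tasks in positions $j+1,\dots,j+c$. This set is feasible because $c\le M$.

Call an edge *low* if its capacity is at most $k^2a_j$. Every $i\in G$ uses a low edge, since $b_i<k^2d_i\le k^2a_j$. As $i$ also uses $e$, it uses the last low edge at or before $e$, or the first low edge at or after $e$. So at most two low edges carry all of $G$, and
$$c\,a_{j+c}\le d(G)\le 2k^2a_j=c\,a_j/2 .$$
This proves the claim. Now split the positions after $M=k+sc$ into blocks of length $c$:
$$\sum_{j>M}a_j\le\sum_{t\ge s}c\,a_{k+tc}\le c\,a_k\sum_{t\ge s}2^{-t}=\frac{2c}{2^{s}}\,a_k\le a_k. \qquad\square$$

Next we show that such deletions can be made cheaply on all edges at once. Write $B(e)=\operatorname{top}_k(S,e)$.

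**Lemma 2.** *Let $E$ be a set of edges, each used by at least $k$ tasks of $S$. For any nonnegative integer profits $w$, one can find in polynomial time a set $R\subseteq S$ that meets $B(e)$ for every $e\in E$ and has $w(R)\le\frac2k\,w(S)$.*

*Proof.* We use induction on $|E|$, taking $R=\emptyset$ if $E$ is empty. Otherwise choose $e\in E$ to minimize $\max B(e)$. Then
$$\text{if } i\in B(e) \text{ uses an edge } f\in E, \text{ then } i\in B(f), \tag{3}$$
because $i\le\max B(e)\le\max B(f)$.

Let $j$ be a task of least profit in $B(e)$. Obtain $w'$ from $w$ by subtracting $w_j$ from the profit of each of the $k$ tasks in $B(e)$. Then $w'\ge0$, $w'_j=0$ and $w'(S)=w(S)-kw_j$. Apply the induction hypothesis to $E\setminus\{e\}$ and $w'$, and add $j$ to the resulting set. This gives a set $R'$ that meets $B(f)$ for all $f\in E$ and has $w'(R')\le\frac2k\,w'(S)$.

Among the tasks of $R'\cap B(e)$, keep one that reaches farthest left and one that reaches farthest right, and discard the others. Let $R$ be what remains of $R'$. All tasks of $B(e)$ use $e$, so any edge used by a discarded task is used by one of the two kept tasks. By (3), $R$ still meets $B(f)$ for all $f\in E$. Since $|R\cap B(e)|\le2$,
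$$w(R)\le w'(R)+2w_j\le\tfrac2k\big(w(S)-kw_j\big)+2w_j=\tfrac2k\,w(S).$$
The construction consists of $|E|$ recursive steps, each taking polynomial time. $\square$

To prove Proposition C, apply Lemma 2 to $E=\{e:|S_e|>M\}$ and return $S\setminus R$. Its profit is at least $(1-2/k)\,w(S)$.

An edge outside $E$ carries at most $M$ tasks of $S$, so its capacity is respected. On an edge $e\in E$, we have deleted a task of demand at least $a_k$, in the notation of Lemma 1. By that lemma and $M$-feasibility, the remaining load is at most
$$\sum_{j\le M}a_j+\sum_{j>M}a_j-a_k\;\le\;\sum_{j\le M}a_j\;\le\; u_e .$$
Thus $S\setminus R$ is feasible. This proves Proposition C and completes the proof of the Theorem. $\square$

**Running time.** The algorithm takes time $n^{O(k^2\log k)}$ times a polynomial in the input length. As for the $(7+\varepsilon)$-approximation of [5], whose exponent grows exponentially in $1/\varepsilon$, the polynomial has large degree.
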